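\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\Y}{\mathcal Y}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T}
\newcommand{\Cplx}{\mathcal C}
\DeclareMathOperator{\dom}{dom}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thma}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\begin{abstract}
We give a short proof of Malandro's theorem that the Fourier transform on a finite inverse semigroup costs at most one zeta transform and a prescribed number of Fourier transforms on maximal subgroups. The proof is a single calculation in an arbitrary irreducible module and uses no structure theory of the semigroup algebra. We then obtain short proofs of his bounds for the rook monoid and its wreath products, with a smaller logarithmic exponent for the latter.
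\end{abstract}

\title[A Short Route to Inverse Semigroup FFTs]{A Short Route to Fast Fourier Transforms on Finite Inverse Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
\label{SecIntro}

A complex-valued function $f$ on a finite group or inverse semigroup $S$ acts in each representation $\rho$ of $S$ by the matrix
\[
\rho(f)=\sum_{s\in S}f(s)\rho(s).
\]
The list of these matrices, one for each irreducible representation, is the {\em Fourier transform} of $f$. When $S$ is a cyclic group it is the classical discrete Fourier transform. Evaluating the sums as written takes $|S|^2$ operations, and a {\em fast Fourier transform} (FFT) is a method that takes substantially fewer. Known FFTs use
\begin{itemize}
\item $O(n^3|S_n|)$ operations for the symmetric group $S_n$ by a short argument \cite{Clausen}, and $O(n^2|S_n|)$ by a more elaborate one \cite{Maslen},
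\item $O(n^4|G\wr S_n|)$ operations for the wreath product of $S_n$ with a fixed finite group $G$ \cite{Rockmore}, and
\item $O(n^2|B_n|)$ operations for the hyperoctahedral group $B_n$ \cite{MRW}.
\end{itemize}

Building on work with Rockmore \cite{RookFFT}, Malandro \cite{Malandro} proved a general complexity bound for finite inverse semigroups and applied it to two families. We reprove all three results. The first is his main theorem.

\begin{thma}[Theorem \ref{ThmMain}]
Suppose the finite inverse semigroup $S$ has $\D$-classes $D_0,\ldots,D_n$, where $D_k$ contains $r_k$ idempotents and has maximal subgroup $G_k$. Write $\Cplx(S)$ and $\Cplx(G_k)$ for the costs of the Fourier transforms on $S$ and $G_k$, and $\Cplx(\zeta_S)$ for the cost of the zeta transform on $S$. Then
\[
\Cplx(S)\leq \Cplx(\zeta_S)+\sum_{k=0}^n r_k^2\,\Cplx(G_k).
\]
\end{thma}

\begin{thma}[Theorem \ref{ThmRook}]
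The rook monoid $S=R_n$ has $\Cplx(S)=O(|S|\log^3|S|)$.
\end{thma}

\begin{thma}[Theorem \ref{ThmWreath}]
For each fixed finite group $G$, the wreath product $S=G\wr R_n$ has $\Cplx(S)=O(|S|\log^3|S|)$.
\end{thma}

In \cite{Malandro} and its sequel \cite{Inversion}, the exponent in the last statement is $4$.

Both of those papers derive the main theorem from Steinberg's description of the algebra $\C S$ \cite{Steinberg}. One defines the groupoid basis by M\"obius inversion, proves its multiplication rule, builds an isomorphism from $\C S$ to a sum of matrix algebras over group algebras, and transports a complete set of irreducible representations across it. Only then are the matrices $\rho(f)$ calculated. Our proof skips these four steps. An upper bound does not require us to construct the irreducible modules, only to find a good basis in any one that is handed to us. Such a basis comes from an element of least rank that does not annihilate the module.

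The algorithm is still Malandro's, and the least-rank device is also old. It is Munn's {\em apex} \cite{Munn}, the first step of the Clifford--Munn--Ponizovski\u{\i} correspondence (see \cite{Everitt,GMS} for modern accounts). Our observation is that this first step already proves the complexity bound. We use neither the correspondence nor the semisimplicity of $\C S$.

The applications become shorter in two further ways. First, the zeta transform on $R_n$ is computed in \cite{Malandro} by an inclusion--exclusion recursion, in $O(n^3|R_n|)$ operations. The lattice circuits of Bj\"orklund et al.\ \cite{Lattices}, which are also used in \cite{Inversion}, reduce this to $O(n^2|R_n|)$. We erase one column at a time, in the manner of Yates \cite{Yates}, which takes at most $n|S|$ additions in both families. Second, the earlier treatments of $G\wr R_n$ rely on Rockmore's FFT for $G\wr S_n$ \cite{Rockmore}. We get an FFT for that group from a second application of the main theorem. Our only outside inputs are the basic facts about inverse semigroups in Theorem \ref{ThmWP}, elementary representation theory of finite groups \cite{Serre}, and, for the applications, Young's seminormal form.

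Sections \ref{SecInv} and \ref{SecFourier} fix notation and the model of computation. Section \ref{SecGeneral} proves the main theorem. Sections \ref{SecRook} and \ref{SecWreath} treat the rook monoid and its wreath products, and Section \ref{SecFuture} raises two questions.

\section{Inverse Semigroups}
\label{SecInv}

\begin{defn}
A semigroup $S$ is {\em inverse} if for every $s\in S$ the equations $sts=s$, $tst=t$ have exactly one solution $t\in S$. The solution is denoted $s^{-1}$.
\end{defn}

The {\em rook monoid} $R_n$ consists of the bijections between subsets of $\{1,\ldots,n\}$, composed from right to left as partial maps. The {\em rank} of such a map is the size of its domain. The following is standard \cite[Chapter 1]{Lawson}; its second half is the Wagner--Preston theorem.

\begin{thm}
\label{ThmWP}
A semigroup $S$ is inverse if and only if its idempotents commute and $s\in sSs$ for all $s\in S$. Every finite inverse semigroup is isomorphic to a subsemigroup of some $R_N$ that is closed under inversion of maps.
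\end{thm}

We may therefore treat the elements of a finite inverse semigroup $S$ as partial bijections. An idempotent is then the identity map of a set, and we identify it with that set. For $u\in S$ we write $u:a\to b$ when $u$ has domain $a=u^{-1}u$ and range $b=uu^{-1}$.

\begin{defn}
The {\em natural order} on $S$ is restriction of maps. Equivalently, $u\leq s$ if $u=se$ for an idempotent $e\in S$. Two idempotents $a,b$ lie in the same {\em $\D$-class} if $S$ contains some $u:a\to b$, and every element of $S$ lies in the $\D$-class of its domain. The {\em maximal subgroup} at an idempotent $e$ is the group of all $g:e\to e$ in $S$.
\end{defn}

Let $D_0,\ldots,D_n$ be the $\D$-classes, let $\E_k$ be the set of idempotents in $D_k$, and put $r_k=|\E_k|$. Pick any $e_k\in\E_k$ and let $G_k$ be the maximal subgroup at $e_k$. All elements of $D_k$ have rank $|e_k|$. For each $a\in\E_k$ pick $p_a:e_k\to a$. For $a,b\in\E_k$,
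\begin{equation}
\label{EqCoordinates}
\text{the elements $u:a\to b$ are the products $p_b\,g\,p_a^{-1}$ with $g\in G_k$,}
\end{equation}
and $g=p_b^{-1}up_a$ is determined by $u$. In particular, $|D_k|=r_k^2|G_k|$.

\section{Fourier Transforms and Their Complexity}
\label{SecFourier}

We identify a function $f:S\to\C$ with the element $\sum_s f(s)s$ of the semigroup algebra $\C S$. A $\C S$-module $V$ is {\em irreducible} if some element of $S$ acts on it by a nonzero map and its only submodules are $0$ and $V$. Choosing one irreducible module of each isomorphism type, and a basis in each, gives a {\em complete set} $\Y$ of irreducible matrix representations.

We count operations as in \cite{Malandro}. One {\em operation} consists of a complex multiplication and a complex addition. Constants that do not depend on $f$ are precomputed, and copying or rearranging numbers is free.

\begin{defn}
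The {\em Fourier transform} of $f$ relative to $\Y$ is $(\rho(f))_{\rho\in\Y}$. Let $\T_\Y(S)$ be the least number of operations that suffices to compute it for arbitrary $f$, and put
\[
\Cplx(S)=\min_\Y\T_\Y(S),\qquad c(S)=\Cplx(S)/|S|.
\]
A set $\Y$ attaining the minimum is called {\em optimal}.
\end{defn}

\begin{defn}
The {\em zeta transform} of $f$ is the function
\[
\zeta f(u)=\sum_{s\geq u}f(s).
\]
Let $\Cplx(\zeta_S)$ be the least number of operations that suffices to compute all its values for arbitrary $f$.
\end{defn}

These values are the coordinates of $f$ in the groupoid basis of \cite{Malandro}, so $\Cplx(\zeta_S)$ has the same meaning here as there.

The applications will use the familiar row--column method.

\begin{thm}
\label{ThmTensor}
If linear operators $F$ on $\C^p$ and $F'$ on $\C^q$ can be applied in $\alpha p$ and $\beta q$ operations, then $F\otimes F'$ can be applied in $(\alpha+\beta)pq$ operations. In particular, $c(H\times K)\leq c(H)+c(K)$ for finite groups $H$ and $K$.
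\end{thm}

\begin{proof}
The factorization $F\otimes F'=(F\otimes I)(I\otimes F')$ uses $F$ exactly $q$ times and $F'$ exactly $p$ times. The irreducible representations of $H\times K$ are the tensor products of those of $H$ and $K$, so the tensor product of Fourier transforms on $H$ and $K$ is a Fourier transform on $H\times K$.
\end{proof}

\section{FFTs for Inverse Semigroups---A Direct Approach}
\label{SecGeneral}

We keep the notation of Section \ref{SecInv}.

\begin{thm}[Malandro]
\label{ThmMain}
Every finite inverse semigroup $S$ satisfies
\[
\Cplx(S)\leq \Cplx(\zeta_S)+\sum_{k=0}^n r_k^2\,\Cplx(G_k).
\]
\end{thm}

\begin{proof}
Fix an optimal set $\Y_k$ for each $G_k$. Given $f$, compute $\zeta f$. Then, for every $k$ and all $a,b\in\E_k$, compute the Fourier transform relative to $\Y_k$ of
\[
h_{b,a}=\sum_{g\in G_k}\zeta f(p_b\,g\,p_a^{-1})\,g\ \in\ \C G_k.
\]
This has the stated cost. It remains to show that every irreducible module $V$ has a basis, independent of $f$, in which $f$ acts by the block matrix $(\rho(h_{b,a}))_{b,a\in\E_k}$ for some $k$ and some $\rho\in\Y_k$.

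Take an element of $S$ of least rank that does not annihilate $V$, and let $D_k$ be its class. Then
\begin{equation}
\label{EqKill}
\text{every element of rank less than $|e_k|$ annihilates $V$.}
\end{equation}
By \eqref{EqCoordinates} the chosen element lies in $Se_kS$, so $e_kV\neq0$. The group $G_k$ acts on $e_kV$. Choose an irreducible $G_k$-submodule $W\subseteq e_kV$ and a basis $w_1,\ldots,w_d$ of $W$ in which $G_k$ acts by some $\rho\in\Y_k$.

Let $a\in\E_k$, $w\in W$ and $s\in S$. If $s$ is defined on all of $a$, then it has exactly one restriction $u=sa$ with domain $a$, and $sp_a=up_a$. Otherwise it has no such restriction, and $sp_aw=0$ by \eqref{EqKill}. In both cases
\[
s\,p_aw=\sum_{u\leq s,\ \dom u=a}u\,p_aw.
\]
Multiply by $f(s)$, sum over $s$, and write $u=p_bgp_a^{-1}$ as in \eqref{EqCoordinates}. This gives
\begin{equation}
\label{EqKey}
f\,p_aw=\sum_{\dom u=a}\zeta f(u)\,u\,p_aw=\sum_{b\in\E_k}p_b\,h_{b,a}w.
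\end{equation}
Since $h_{b,a}w\in W$, the vectors $p_aw_i$ span a submodule of $V$. They are also linearly independent: $p_b^{-1}$ sends $p_bw_i$ to $w_i$, and it sends $p_aw_i$ to $0$ for $a\neq b$ because $p_b^{-1}p_a$ has rank $|a\cap b|<|e_k|$. As $V$ is irreducible, they form a basis of $V$. By \eqref{EqKey}, the $(b,a)$ block of the matrix of $f$ in this basis is $\rho(h_{b,a})$.
\end{proof}

Since $\sum_k r_k^2|G_k|=|S|$, we obtain the following.

\begin{cor}
\label{CorMain}
$\Cplx(S)\leq\Cplx(\zeta_S)+|S|\max_k c(G_k)$.
\end{cor}

\section{An FFT for the Rook Monoid}
\label{SecRook}

The maximal subgroups of $R_n$ are the symmetric groups $S_m$ with $m\leq n$, so we begin with these. Let $t_i$ be the transposition $(i\ \ i{+}1)$. We need two properties of Young's seminormal form \cite[Chapter 3]{JamesKerber}.

\begin{thm}[Young]
\label{ThmYoung}
The groups $S_m$ have complete sets $\Y_m$ of irreducible matrix representations such that, for $m\geq2$ and $\rho\in\Y_m$,
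\begin{enumerate}
\item[(a)] the restriction of $\rho$ to $S_{m-1}$ is block diagonal with blocks in $\Y_{m-1}$, and
\item[(b)] each matrix $\rho(t_i)$ has at most two nonzero entries in each row.
\end{enumerate}
\end{thm}

The next bound and its proof are due to Clausen \cite{Clausen}.

\begin{thm}
\label{ThmClausen}
$c(S_m)\leq m^3$.
\end{thm}

\begin{proof}
Put $\tau_m=\T_{\Y_m}(S_m)/m!$, so that $\tau_0=\tau_1=0$. For $1\leq j\leq m$ the product $t_jt_{j+1}\cdots t_{m-1}$ sends $m$ to $j$, so these products represent the left cosets of $S_{m-1}$. Sorting the values of $f\in\C S_m$ by coset gives
\[
f=\sum_{j=1}^m t_jt_{j+1}\cdots t_{m-1}f_j,\qquad f_j\in\C S_{m-1}.
\]
By (a), we get all the matrices $\rho(f_j)$, $\rho\in\Y_m$, from $m$ transforms on $S_{m-1}$, at a cost of $\tau_{m-1}m!$. There remain $\binom m2$ left multiplications by elements $t_i$ and $m-1$ sums. A Fourier transform on $S_m$ has $m!$ entries, so each sum costs $m!$ operations, and by (b) each multiplication costs at most $2\cdot m!$. Hence $\tau_m\leq\tau_{m-1}+m^2-1$, and so $\tau_m\leq m^3$.
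\end{proof}

Next comes the zeta transform, which we treat in a form that also covers wreath products. To {\em erase} a column of a matrix is to replace its entries by zeros.

\begin{thm}
\label{ThmZeta}
Let $P$ be a finite set of $n\times n$ matrices that is closed under erasing columns. Write $u\leq s$ if $u$ is obtained by erasing a set of columns of $s$. Then the zeta transform of $f:P\to\C$ can be computed with at most $n|P|$ additions, within the array that holds $f$.
\end{thm}

\begin{proof}
Start with the array $F=f$ and perform the following for $i=1,\ldots,n$.
\begin{itemize}
\item Step $i$: For each $t\in P$ whose $i$th column is nonzero, add $F(t)$ to $F(t')$, where $t'$ is $t$ with that column erased.
\end{itemize}
The entries $F(t)$ being added do not change during the step, so the order of the additions is immaterial. By induction, after step $i$ the value $f(s)$ has been counted in $F(u)$ once for each set of nonzero columns of $s$, among the first $i$, whose erasure gives $u$. For $i=n$ there is one such set if $u\leq s$, and none otherwise. Thus $F=\zeta f$ at the end.
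\end{proof}

\noindent{\bf Remark:} This is Yates's algorithm \cite{Yates} restricted to a downward closed set. Such restrictions are studied in \cite{Trimmed}, and zeta transforms that spend one addition per covering relation, as this one does, are studied in \cite{KKW}.

\begin{thm}
\label{ThmRook}
$\Cplx(R_n)\leq(n^3+n)|R_n|=O(|R_n|\log^3|R_n|)$.
\end{thm}

\begin{proof}
Represent $s\in R_n$ by the matrix with ones in the positions $(s(j),j)$ and zeros elsewhere. Restricting $s$ erases columns, so $\Cplx(\zeta_{R_n})\leq n|R_n|$ by Theorem \ref{ThmZeta}. Now apply Corollary \ref{CorMain} and Theorem \ref{ThmClausen}. Since $R_n$ has $2^n$ idempotents, $n\leq\log_2|R_n|$.
\end{proof}

\section{FFTs for Rook Wreath Products}
\label{SecWreath}

\subsection{The order and the maximal subgroups}
\label{SecWreathFacts}

For a finite group $G$, the elements of $G\wr R_n$ are obtained from the matrices of $R_n$ by replacing each $1$ with an element of $G$. They multiply as matrices. The idempotents are the diagonal matrices with entries $0$ and $1$, and these commute. If $s^*$ is the transpose of $s$ with its nonzero entries inverted, then $ss^*s=s$. So $G\wr R_n$ is inverse, with $s^{-1}=s^*$.

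Right multiplication by an idempotent erases a set of columns, so the natural order is the order of Theorem \ref{ThmZeta}. The maximal subgroup at an idempotent with $m$ ones consists of the matrices with the same nonzero rows and columns as that idempotent. It is isomorphic to the group $G\wr S_m$ of products $d\pi$, where $d\in G^m$ is a diagonal matrix and $\pi\in S_m$ is a permutation matrix.

\subsection{The FFTs for $G\wr S_m$ and $G\wr R_n$}

We will replace the group basis of $\C[G\wr S_m]$ by the nonzero elements of an inverse semigroup whose maximal subgroups do not involve $G$. For cyclic $G$ these elements form the groupoid of colored permutations of Mazorchuk and Stroppel \cite{MS}. The reduction to products of symmetric groups is familiar from Clifford theory, and is used in that form for quantum Fourier transforms in \cite{Toolbox}. Here Theorem \ref{ThmMain} carries it out for us.

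\begin{thm}
\label{ThmGroupWreath}
$c(G\wr S_m)\leq m^3+m\,c(G)+1$.
\end{thm}

\begin{proof}
Put $H=G\wr S_m$, so that $\C H=\bigoplus_{\pi\in S_m}(\C G)^{\otimes m}\pi$. An optimal Fourier transform on $G$ identifies $\C G$ with an algebra of block diagonal matrices. Let $\Omega$ index their rows, and write $i\sim j$ if $i$ and $j$ belong to the same block. The matrix units $E_{i,j}$ with $i\sim j$ form a basis of $\C G$.

For words $x,y\in\Omega^m$, write $x\sim y$ if $x_i\sim y_i$ for all $i$, and in that case put $E_{x,y}=E_{x_1,y_1}\otimes\cdots\otimes E_{x_m,y_m}$. The group $S_m$ acts on words by permuting positions, and $\pi E_{x,y}=E_{\pi x,\pi y}\,\pi$. Therefore the elements
\[
[x,\pi,y]=E_{x,\pi y}\,\pi\qquad(\pi\in S_m,\ x\sim\pi y)
\]
form a basis of $\C H$ and satisfy
\[
[x,\pi,y]\,[y',\sigma,z]=\delta_{y,y'}\,[x,\pi\sigma,z].
\]
By Theorem \ref{ThmTensor}, applied to each of the $m!$ summands of $\C H$, expressing $f\in\C H$ in this basis costs at most $m\,c(G)|H|$ operations.

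The multiplication rule shows that this basis together with $0$ is an inverse semigroup $U$, with $[x,\pi,y]^{-1}=[y,\pi^{-1},x]$ and with idempotents $0$ and $[x,1,x]$. Its only strict order relations are $0<u$, so $\Cplx(\zeta_U)\leq|H|$. The maximal subgroup at $0$ is trivial and costs nothing. The one at $[x,1,x]$ is isomorphic to
\[
K=\{\pi:x\sim\pi x\}\cong S_{m_1}\times\cdots\times S_{m_l},
\]
where $m_j$ counts the letters of $x$ in the $j$th block. Theorems \ref{ThmTensor} and \ref{ThmClausen} give $c(K)\leq\sum_j m_j^3\leq m^3$. The nonzero $\D$-classes of $U$ have $|H|$ elements in all, so Theorem \ref{ThmMain} gives $\Cplx(U)\leq(1+m^3)|H|$.

Because $U$ spans $\C H$, the irreducible $\C H$-modules remain irreducible and pairwise nonisomorphic as modules for $U$. In suitable bases they therefore all occur in an optimal set for $U$. Regard the new coordinates of $f$ as a function on $U$ that vanishes at $0$. It acts on each of these modules exactly as $f$ does, so its Fourier transform on $U$ contains a Fourier transform of $f$ on $H$.
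\end{proof}

\begin{thm}
\label{ThmWreath}
For $S=G\wr R_n$ we have
\[
\Cplx(S)\leq\bigl(n^3+n\,c(G)+n+1\bigr)|S|.
\]
For fixed $G$ this is $O(|S|\log^3|S|)$.
\end{thm}

\begin{proof}
By Section \ref{SecWreathFacts} and Theorem \ref{ThmZeta}, $\Cplx(\zeta_S)\leq n|S|$, and the maximal subgroups of $S$ are the groups $G\wr S_m$ with $m\leq n$. Apply Corollary \ref{CorMain} and Theorem \ref{ThmGroupWreath}. As before, $n\leq\log_2|S|$.
\end{proof}

\noindent{\bf Remark:} Maslen \cite{Maslen} proved that $c(S_m)\leq\kappa m^2$ for an absolute constant $\kappa$. If this is quoted in place of Theorem \ref{ThmClausen}, the same proofs replace $n^3$ by $\kappa n^2$ in Theorems \ref{ThmRook} and \ref{ThmWreath}, since $\sum_j m_j^2\leq m^2$. Both families then have $\Cplx(S)=O(|S|\log^2|S|)$. For $R_n$ this was already known \cite{Lattices,Inversion}.

\section{Future Directions}
\label{SecFuture}

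In both families the zeta transform is now a lower-order term, and the leading term of our bounds comes from the symmetric groups. If $c(S_m)=O(m\log m)$, the arguments above would give $O(|S|\log|S|)$ operations for $R_n$ and $G\wr R_n$. Does that bound on $c(S_m)$ hold?

In Theorem \ref{ThmGroupWreath}, a group FFT came from an inverse semigroup that spans the group algebra. Which other groups admit a cheap change of basis to an inverse semigroup with easier maximal subgroups?

\end{document}
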